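# Universal two-sided estimates for the M/G/n and M/G/n+M queues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the first-come-first-served (FCFS) M/G/n queue with an arbitrary service distribution of finite mean. We determine every moment of the steady-state waiting time, up to universal constants and an arbitrarily small fixed fraction of one server. The answer is a one-dimensional integral of Poisson tail probabilities, built from two truncated moments of the service time. The constants do not depend on the number of servers, the load, or the service distribution. One formula therefore covers the Halfin–Whitt regime, the lighter regimes in which delays are exponentially small, and heavy-tailed service times. We deduce that waiting times are monotone in the convex order of the service time, up to a universal constant and one server. We also obtain a formula of the same kind for the abandonment probability of the M/G/n+M queue at every load, when the service hazard rate is at least the abandonment rate.

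**Key words:** many-server queues, Halfin–Whitt regime, stochastic comparison, abandonments, non-asymptotic bounds

## 1. Introduction.

### 1.1. Multi-server queues with non-Markovian service times.

A basic question about the multi-server queue is how congestion depends on the service distribution. With one server, the Pollaczek–Khinchine formula gives the mean wait in terms of two moments. With several servers, two moments are not enough, even approximately [9]. In the Halfin–Whitt (HW) regime [10] there are limit theorems for broad classes of service distributions [1], but the limits are generally not explicit.

### 1.2. The failure of insensitivity.

For queues with abandonments, Dai and He [6] conjectured that the tail exponent of the HW limit depends on only two service moments. Mukherjee, Li and Goldberg [16] disproved this. They computed the exponent for the M/H₂/n+M queue when the abandonment rate is below both service rates. They asked for a treatment of more general service distributions under a hazard-rate condition, and for a better understanding of their comparison bound at finite n.

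Their work is our starting point. We ask which features of the service distribution do determine congestion, in a system of fixed size and at any load.

### 1.3. Known bounds.

Gamarnik and Goldberg [8] bounded the GI/GI/n queue by a system whose servers never idle. From that comparison, Li and Goldberg [14] derived Kingman-type upper bounds that are uniform in n, assuming slightly more than two service moments. Hong [11] obtained much smaller constants when the mean residual service time is bounded.

These bounds have the right order in heavy traffic for a fixed service distribution. In lighter many-server regimes the true mean can be exponentially smaller, and Hong notes that its order is known only for very special models such as M/M/n.

Other results concern a fixed number of servers in light traffic [5] or with heavy tails [3, 7]. Error bounds for diffusion approximations [4] have constants that depend on the service distribution. We know of no earlier two-sided estimate that is uniform in the number of servers, the load and the service distribution together.

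### 1.4. Overview of contribution.

Theorem 1 is such an estimate for all moments of the M/G/n waiting time. Theorem 2 is its counterpart for the abandonment probability, in a class of models containing that of [16].

The upper bound cannot be obtained by keeping all servers busy, since that discards the small probability that the system is congested at all. We use instead a mass balance for a schedule with capped waits, together with a bound on the effect of one extra job.

### 1.5. Outline of rest of paper.

Section 2 states the results. Sections 3 and 4 prove the upper and lower bounds, Section 5 treats abandonments, and Section 6 concludes. Statements marked with an asterisk are proved in the appendix.

## 2. Main results.

### 2.1. Model, notations, and assumptions.

Jobs arrive as a Poisson process of rate $\lambda$ and are served FCFS by $n\ge1$ servers. Service times are i.i.d. copies of $S>0$, and the offered load is $\rho=\lambda E[S]<\infty$. Write $\nu(ds)=\lambda P(S\in ds)$, and let $\mathrm{Po}(b)$ denote a Poisson variable with mean $b$. When $\rho<n$, let $W=W_n$ be the steady-state waiting time.

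For $t>0$ define
$$
r(t)=\lambda E[S\wedge t],\qquad \ell(t)=\lambda E[(S-t)^+],\qquad \sigma^2(t)=\frac{\lambda E[(S\wedge t)^2]}{t},\qquad u(t)=t\,\frac{1+\sigma(t)}{1+r(t)} .
$$
Then $r+\ell=\rho$ and $t\,\nu(t,\infty)\le\sigma^2(t)\le r(t)$.

**Lemma 1.\*** *The function $u$ is an increasing continuous bijection of $(0,\infty)$. It satisfies $u(t)\le 2t$, and $u(t')\le (t'/t)^{3/2}u(t)$ for $t'\ge t$.*

For real $\delta$ and $\alpha>0$, put
$$
p_\delta(t)=P\Big(\mathrm{Po}(\ell(t))\ge n-\big(r(t)+\sigma(t)+\delta\big)^+\Big),\qquad q_\delta=p_\delta\circ u^{-1},
$$
$$
M_\alpha(n,\delta)=\int_0^\infty p_\delta(t)\,d\big(u(t)^\alpha\big)=\int_0^\infty \alpha w^{\alpha-1}q_\delta(w)\,dw .
$$

### 2.2. Main results.

**Theorem 1.** *For $\alpha>0$ and $\varepsilon\in(0,1]$ there are constants $c,C\in(0,\infty)$, depending only on $\alpha$ and $\varepsilon$, such that every M/G/n queue with $\rho<n$ satisfies*
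$$
c\,M_\alpha(n,-\varepsilon)\ \le\ E[W^\alpha]\ \le\ C\,M_\alpha(n,\varepsilon).
$$
*Moreover, for all $w>0$,*
$$
P(W>cw)\ge c\,q_{-\varepsilon}(w),\qquad P(W>w)\le C\sup_{0<v\le w}(v/w)^\alpha q_\varepsilon(v).
$$

Since $M_\alpha(n+1,\frac12)\le M_\alpha(n,-\frac12)$, a single integral lies between the true values at consecutive staffing levels.

**Corollary 1.** *If $\rho<n$, then $c\,E[W_{n+1}^\alpha]\le M_\alpha(n,-\frac12)\le C\,E[W_n^\alpha]$, with constants depending only on $\alpha$.*

More variable service times can reduce waiting in a GI/GI/n queue; see [17] and the examples of Ross and Wolff discussed there. With Poisson arrivals, any such effect is uniformly limited.

**Corollary 2.\*** *Suppose $S\le\tilde S$ in the convex order and $\rho<n$. Let $\tilde W_n$ be the waiting time with service time $\tilde S$ and the same arrival rate. Then $E[W_{n+1}^\alpha]\le C\,E[\tilde W_n^\alpha]$, where $C$ depends only on $\alpha$.*

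Now let each waiting job abandon at rate $\theta>0$, and let $P_{\rm ab}$ be the steady-state abandonment probability. We use the following general form of the assumption of [16].

**Assumption 1 (Hazard-rate ordering).** *The function $s\mapsto e^{\theta s}P(S>s)$ is non-increasing.*

Let $q^\theta_\delta(w)$ denote $q_\delta(w)$ computed with the arrival rate $\lambda e^{-\theta w}$ in place of $\lambda$.

**Theorem 2.** *For $\varepsilon\in(0,1]$ there are constants $c,C$, depending only on $\varepsilon$, such that every M/G/n+M queue satisfying Assumption 1, at any load, satisfies*
$$
c\,\theta\int_0^{1/\theta}q^\theta_{-\varepsilon}(w)\,dw\ \le\ P_{\rm ab}\ \le\ C\,\theta\int_0^{1/\theta}q^\theta_{\varepsilon}(w)\,dw .
$$

### 2.3. Discussion.

#### 2.3.1. Interpretation of the formula.

Consider a time window of length $t$. About $\mathrm{Po}(\ell(t))$ servers are held throughout by jobs that outlast the window. The other jobs offer load $r(t)$, with fluctuations of size $\sigma(t)$. With probability about $p_0(t)$, the remaining servers are critically loaded or overloaded. A backlog of order $t(1+\sigma)$ is then shared by about $1+r$ servers, which gives a wait of order $u(t)$. Theorem 1 says that these events, taken over all $t$, account for all congestion.

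#### 2.3.2. Two special cases.

If $\rho\le\frac14$, take $\varepsilon=\frac15$. Both thresholds round up to $n$. So, up to constants depending only on $\alpha$,
$$
E[W^\alpha]\asymp\int_0^\infty t^{\alpha-1}P\big(\mathrm{Po}(\ell(t))\ge n\big)\,dt .
$$
This is a uniform counterpart of the light-traffic limit in [5].

If $\rho$ is not an integer, take $\varepsilon$ small and note that $\sigma(t)\to0$. We find that $E[W^\alpha]$ is finite exactly when $\int_1^\infty t^{\alpha-1}\ell(t)^{\lceil n-\rho\rceil}dt$ is finite. For Poisson arrivals, this recovers the criterion of [7].

#### 2.3.3. The role of ε.

The two integrands in Theorem 1 differ only where $r(t)+\sigma(t)$ is within $\varepsilon$ of a positive integer. Integer loads are known to be delicate [3], and we do not claim the theorem with $\varepsilon=0$.

The upper bound is infinite when $n-\rho\le\varepsilon$. For the mean, the following Kingman-type by-product covers the whole range $n-\rho\le\frac12$.

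**Proposition 1.\*** *Let $\Delta=n-\rho>0$ and $y=E[S^2]/E[S]<\infty$. Then $(1-\Delta)y/(2\Delta)\le E[W]\le12y/\Delta$.*

#### 2.3.4. Origins of the proofs.

Separating long jobs from short ones is a standard idea [7, 9]. Our lower bound starts from the comparison of [8], which initializes the servers from an infinite-server queue. We add truncation, conditioning on the long jobs, and a change of measure. Lemma 2 is modelled on the maximal ergodic inequality. Lemma 3 is related in spirit to the leave-one-out argument of [11], but concerns the true queue rather than the always-busy one.

## 3. Upper bound.

### 3.1. Sample-path preliminaries.

Let the jobs $(a_i,S_i)$ form a Poisson process with intensity $da\,\nu(ds)$, where $\dots<a_0\le0<a_1<\dots$. Keep the vector $f$ of times at which the servers become free. At arrival $i$, replace $f$ by $f\vee a_i$, set $T_i=\min f$, and replace one minimal entry by $T_i+S_i$. Job $i$ starts at $T_i$ and waits $V_i=T_i-a_i$.

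After all jobs with $a_i\le a$ have been processed, put $T(a)=a\vee\min f$ and $V(a)=T(a)-a$. For $\rho<n$ there is a stationary version, which empties infinitely often, and $V(0)$ has the law of $W$ [2, Chapter XII]. Write $G(w)=P(W>w)$ for all real $w$. We use three facts.

* **(F1)** We have $T_i\le T(a)$ if $a_i\le a$, and $T_i\ge T(a)$ otherwise. For $z\ge a$, $T(a)>z$ holds exactly when at least $n$ jobs that arrived by $a$ are unfinished at $z$.
* **(F2)** Deleting jobs does not increase $T$. Adding one job of size $s$ increases $T$ by at most $s$.
* **(F3)** Among feasible non-preemptive schedules that start jobs in order of arrival, FCFS starts every job earliest.

Fact (F1) holds because FCFS does not idle. Fact (F2) holds because the recursion preserves the relation $f\le f'+s$ between sorted vectors, for each $s\ge0$. For (F3), note that when the other schedule starts job $i$, it has at most $n-1$ earlier jobs unfinished. By induction, so does FCFS.

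We also use the Mecke formula [13]. It says that a sum over the points of a Poisson process has the expectation obtained by inserting one point and integrating against the intensity.

### 3.2. A mass balance for capped waits.

**Lemma 2.** *For $w\ge0$ let $Z_w=\#\{i:a_i\le0,\ a_i+(V_i\wedge w)+S_i>w\}$. Then*
$$
n\,G(w)\le E[Z_w;\,V(0)>w].
$$

*Proof.* Put $T_i'=a_i+(V_i\wedge w)$. Let $B$ count the intervals $[T_i,T_i+S_i)$ containing the time $w$, and let $B'$ count the intervals $[T_i',T_i'+S_i)$ containing it. Both families are stationary, with rate $\lambda$ and mean length $E[S]$. Hence $E[B]=E[B']=\rho$.

Suppose $V(0)\le w$. A job counted by $B'$ has $T_i\le w$ or $a_i\le0$, and in the second case $T_i\le T(0)\le w$ as well. Also $T_i+S_i\ge T_i'+S_i>w$. Thus $B'\le B$.

Suppose $V(0)>w$. Then $B=n$, and every job with $a_i>0$ has $T_i'>w$. Thus $B'\le Z_w$.

Therefore $0=E[B'-B]\le E[Z_w-n;\,V(0)>w]$. ∎

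### 3.3. The effect of one extra job.

Let $T^s$ and $V^s$ refer to the stationary system with one extra job, of size $s$, arriving at time $0$. By (F2),
$$
D_s(a,w):=P(V^s(a)>w)-G(w)\ge0\qquad\text{for all real }a,w .
$$
Let $\xi_1,\xi_2,\dots$ be i.i.d. copies of $S$. Put $N(s)=\min\{m:\xi_1+\dots+\xi_m\ge s\}$ and $\gamma(s)=E[N(s)]/\lambda$.

**Lemma 3.** *Write $\gamma=\gamma(s)$. For $b>0$ and real $z$,*
$$
\int_0^b\!\int_{z+2\gamma}^\infty D_s(a,w)\,dw\,da\le 2(b+2\gamma)\,\gamma\,G(z).
$$
*If $b=s$, the left side is also at most $6s\gamma\,G(z)$.*

*Proof.* We couple the two systems. They share all arrival times and all jobs that arrived by time $0$. The extra job starts at $T(0)$, say on server 1. Take two further independent i.i.d. sequences $(\xi_m)$ and $(\zeta_m)$ of service times, and let $N=N(s)$ be computed from $(\xi_m)$.

In the system with the extra job, give job $i\ge1$ the size $\zeta_i$. This system is independent of $N$.

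In the original system, give job $j\ge1$ the next unused $\xi$ if it is assigned to server 1 and the $\xi$'s used so far sum to less than $s$. Otherwise give it the next unused $\zeta$. The choice of sequence does not depend on unused values, so the sizes are i.i.d., independent of the arrival times, and have the correct law. If $j(i)$ is the job that receives $\zeta_i$, then $i\le j(i)\le i+N$.

Now schedule the system with the extra job by starting each job $i\ge1$ at time $T_{j(i)}$, on the server used by $j(i)$. This schedule respects arrival times and arrival order. It is feasible, because server 1 receives no $\zeta$ before time $T(0)+s$. By (F3),
$$
T_i^s\le T_{i+N}.
$$
The same inequality holds trivially for $i\le0$.

Let $\Gamma$ be the sum of $N$ independent exponential variables of rate $\lambda$, so that $E[\Gamma]=\gamma$. For $\varphi\ge0$ and real $v$, the Mecke formula gives
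$$
\begin{aligned}
\lambda\int\varphi(a)G(v-a)\,da&=E\sum_j\varphi(a_j)1\{T_j>v\}\\
&\ge E\sum_i\varphi(a_{i+N})1\{T_i^s>v\}=\lambda\int E[\varphi(a+\Gamma)]\,P(T^s(a)>v)\,da .
\end{aligned}
$$
The last step uses that a job's start time depends neither on later arrivals nor on $N$. Setting $w=v-a$, we obtain for almost all $(a,w)$
$$
E\big[D_s(a-\Gamma,w+\Gamma)\big]\le G(w)-E[G(w+\Gamma)].
$$

Integrate over $0<a<b+2\gamma$ and $w>z$. The right side gives at most $(b+2\gamma)\gamma G(z)$. The event $\{\Gamma\le2\gamma\}$ has probability at least $\frac12$, and on it the shifted region contains $(0,b)\times(z+2\gamma,\infty)$. Since $D_s\ge0$, the first claim follows.

The second claim follows from the first if $\gamma\le s$. If $\gamma>s$, then (F2) gives $D_s(a,w)\le G(w-s)-G(w)$, and the double integral is at most $s^2G(z)$. ∎

We bound $\gamma$ by Lorden's inequality [15]. It states that i.i.d. positive variables with first two moments $m_1,m_2$ need on average at most $s/m_1+m_2/m_1^2$ summands to exceed $s$. For $s\le t$, truncating the summands at $t$ does not change $N(s)$. Hence
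$$
\gamma(s)\le\frac{s+t\sigma^2(t)/r(t)}{r(t)}\le\frac{2t}{r(t)},\qquad s\le t. \tag{3.1}
$$

### 3.4. Two inequalities for the tail.

Fix $t>0$, and write $r,\ell,\sigma$ for the values at $t$. For $x>0$ put $m(x)=E[(\mathrm{Po}(\ell)+r-n+x)^+]$. For any random variable $L$ with the law of $\mathrm{Po}(\ell)$, and any $v\le3z$,
$$
E[n-r-L;\,V(0)>v]\ \ge\ xG(v)-m(x)\ \ge\ xG(3z)-m(x). \tag{3.2}
$$

**Lemma 4.** *If $z\ge t$, then $x\,G(3z)\le m(x)+(rt/z)\,G(z)$.*

*Proof.* Let $v\in(2z,3z)$. Every job counted by $Z_v$ has $a_i\le0<a_i+S_i$. Therefore $Z_v\le L+Y$, where
$$
L=\#\{i:a_i\le0,\ a_i+S_i>t\},\qquad Y=\#\{i:a_i\le0<a_i+S_i\le t,\ V_i>v-t\}.
$$
Here $L$ has the law of $\mathrm{Po}(\ell)$, and $E[Y]=rG(v-t)$ by the Mecke formula. Lemma 2 and (3.2) give
$$
xG(3z)-m(x)\le r\big(G(v-t)-G(v)\big).
$$
Average over $v$, using $\int_{2z}^{3z}(G(v-t)-G(v))\,dv\le tG(2z-t)\le tG(z)$. ∎

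**Lemma 5.** *If $r\ge24$ and $z\ge8t/r$, then*
$$
x\,G(3z)\le m(x)+300\,\sigma^2\Big(\frac{t}{rz}+\frac1r+\frac{z}{tr^2}\Big)G(z).
$$

*Proof.* This time split the jobs with $a_i\le0<a_i+S_i$ by age. Let $L$ count those with $a_i\le-t$, and let $Y$ count the others. Again $Z_v\le L+Y$, and $L$ has the law of $\mathrm{Po}(\ell)$. By the Mecke formula and stationarity,
$$
E[Y;V(0)>v]=\int\nu(ds)\int_0^{s\wedge t}P(V^s(a)>v)\,da=rG(v)+\int\nu(ds)\int_0^{s\wedge t}D_s(a,v)\,da .
$$
Lemma 2 and (3.2) therefore give
$$
z\big(xG(3z)-m(x)\big)\le\int\nu(ds)\int_0^{s\wedge t}\!\int_{2z}^{3z}D_s(a,v)\,dv\,da. \tag{3.3}
$$

Put $h=t+3z$. Applying (3.1) at $h$, we get $\gamma(s)\le2h/r\le z/2$ for all $s\le h$. So Lemma 3 covers the range $v>2z$ for these $s$.

By Lemma 3 and (3.1), the sizes $s\le t$ contribute to (3.3) at most
$$
6G(z)\int_{s\le t}s\gamma(s)\,\nu(ds)\le\frac{12t\sigma^2}{r}\,G(z).
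$$

For $a<t$ and $v<3z$ we have $a+v<h$. An extra job of size at least $h$ cannot finish before time $h$, so $D_s(a,v)=D_{s\wedge h}(a,v)$. Since $\nu(t,\infty)\le\sigma^2/t$, Lemma 3 with $b=t$ shows that the sizes $s>t$ contribute at most
$$
\frac{\sigma^2}{t}\cdot2\Big(t+\frac{4h}r\Big)\frac{2h}{r}\,G(z).
$$

Using $h^2\le2t^2+18z^2$ and $r\ge24$, the two contributions sum to at most
$$
\sigma^2\Big(\frac{18t}r+\frac{12z}r+\frac{288z^2}{tr^2}\Big)G(z).
$$
Divide by $z$. ∎

The next lemma converts $m(x)$ into a tail probability.

**Lemma 6.\*** *For $b\ge0$, real $y$ and $x_0>0$, there is $x\ge x_0$ such that*
$$
E[(\mathrm{Po}(b)-y+x)^+]\le\frac{6x}{x_0\wedge1}\,P\big(\mathrm{Po}(b)\ge y-x_0\big).
$$
*In particular, $P(\mathrm{Po}(b)\ge b-x_0)\ge(x_0\wedge1)/6$.*

### 3.5. Proof of upper bound part of Theorem 1.

We adopt the convention $G\equiv1$ when $\rho\ge n$.

**Proposition 2.** *For $\varepsilon,\eta\in(0,1]$ there is $K=K(\varepsilon,\eta)\ge1$ such that every M/G/n queue satisfies*
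$$
G(3Kw)\le\eta\,G(Kw)+\frac6\varepsilon\,q_\varepsilon(w),\qquad w>0 .
$$

*Proof.* Let $R=(1000/\eta)^2$ and $K=(1+R)^2/(\varepsilon\eta)$. Put $t=u^{-1}(w)$, $z=Kw$ and $x_0=\sigma+\varepsilon$. Lemma 6 provides $x\ge x_0$ with $m(x)/x\le(6/\varepsilon)q_\varepsilon(w)$.

If $\rho\ge n$, then $m(x)\ge x$ and we are done. Otherwise it suffices to show that Lemma 4 or Lemma 5 applies, with a coefficient of $G(z)$ that is at most $\eta x_0$.

*Case 1: $r\le R$.* Then $z\ge Kt/(1+R)\ge t$, and $rt/z\le R(1+R)/K\le\eta\varepsilon$. Use Lemma 4.

*Case 2: $r>R$ and $z\ge tr^{3/2}/x_0$.* Since $x_0\le\sqrt r+1$, we have $z\ge t$. Also $rt/z\le x_0r^{-1/2}\le\eta x_0$. Use Lemma 4.

*Case 3: $r>R$ and $z<tr^{3/2}/x_0$.* We have $z\ge Kt(1+\sigma)/(2r)\ge8t/r$, so Lemma 5 applies. Its coefficient divided by $x_0$ is at most
$$
300\Big(\frac{\sigma t}{rz}+\frac\sigma r+\frac{\sigma z}{tr^2}\Big)\le300\Big(\frac2K+\frac{2}{\sqrt r}\Big)\le\eta .\qquad∎
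$$

Take $\eta=3^{-\alpha}/2$. Iterating Proposition 2 and using $G\le1$ gives
$$
G(w)\le\frac6\varepsilon\sum_{j\ge0}\eta^j\,q_\varepsilon\Big(\frac{w}{3^{j+1}K}\Big).
$$
Integrating against $\alpha w^{\alpha-1}dw$ gives the moment bound of Theorem 1, with $C=12(3K)^\alpha/\varepsilon$. Bounding each term by the supremum in Theorem 1 gives the tail bound with the same constant. ∎

## 4. Lower bound.

We prove one lower bound that serves for both theorems.

### 4.1. A monotone construction with abandonments.

Under Assumption 1 we may write $S=S^\circ\wedge\tau$, where $\tau$ is exponential of rate $\theta$ and $S^\circ\in(0,\infty]$ is independent of $\tau$. Give each job such a pair, and put $S_i=S_i^\circ\wedge\tau_i$.

Remove job $i$ at time $a_i+\tau_i$, whether it is waiting or in service, unless it has already received $S_i^\circ$ units of service. It abandons if $T_i>a_i+\tau_i$. By memorylessness, a job that starts service has a service time with the law of $S$, independent of its wait. This is therefore the M/G/n+M queue. The same splitting of rates underlies the coupling in [16].

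In the recursion of Section 3.1, the new entry $T_i+S_i$ becomes
$$
T_i\vee\big((T_i+S_i^\circ)\wedge(a_i+\tau_i)\big). \tag{4.1}
$$
This is non-decreasing in $T_i$ and at least $T_i$. Hence deleting jobs increases no offered wait and creates no abandonment.

The system is empty whenever no interval $[a_i,a_i+\tau_i]$ covers the current time, so it has a unique stationary version. Let $V=V(0)$ be its offered wait, and let $A_t$ be the number of jobs that arrive in $(0,t]$ and abandon. For $\theta=0$ and $\rho<n$, we read $V=W$ and $A_t=0$.

### 4.2. Congestion produced by one window.

**Lemma 7.** *Let $t>0$, $\varepsilon\in(0,1]$ and $x\ge\sigma(t)\vee\varepsilon$. Put $w=\frac t8\min\{1,\frac{x}{1+r(t)}\}$. Then*
$$
P(V>w)+P(A_t\ge\lambda w)\ \ge\ e^{-8}\Big(\frac\varepsilon{74}\Big)^2\,P\Big(\mathrm{Po}(\ell(t))\ge n-\big(r(t)+2\sigma(t)-x\big)^+\Big).
$$

*Proof.* We omit the argument $t$.

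*Step 1: a reduced system.* For the jobs with $a_i\le0<a_i+S_i$, the residuals $a_i+S_i$ form a Poisson process with intensity $\nu(y,\infty)\,dy$. Call a residual long if it exceeds $t$, and short otherwise. The number $L$ of long residuals has the law of $\mathrm{Po}(\ell)$. If $L\ge n$, then $T(0)>t$, and so $V(t-w)>w$.

It remains to condition on $L=n-j$, where $1\le j\le r+2\sigma-x$. If there are at least $j$ short residuals, choose $j$ of them at random. Keep these jobs and the long ones, and delete all other jobs that arrived by time $0$. The $n$ retained jobs never wait, so their residual service times at time $0$ are the residuals above.

Let $\mathcal E$ be the event that this choice is possible and that, in the reduced system, at least one of the following occurs:

* some job that arrived by time $t-w$ is still waiting at time $t$;
* at least $\lambda w$ jobs have abandoned by time $t$.

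By monotonicity, $\mathcal E\subseteq\{V(t-w)>w\}\cup\{A_t\ge\lambda w\}$. We show that its conditional probability is at least $e^{-8}(\varepsilon/74)^2$.

*Step 2: a change of measure.* This probability depends only on the law of the reduced system. We may therefore give the later arrivals independent service and patience times. We may also truncate their service times at $t$, which changes nothing up to time $t$. Let $\nu_t$ be the image of $\nu$ under $s\mapsto s\wedge t$.

The reduced system is driven by two independent Poisson processes: the short residuals, and the marked arrivals in $(0,t]$. Put
$$
\nu'(ds)=\Big(1+\frac{2s}{t\sigma}\Big)\nu_t(ds).
$$
Under a new measure $P'$, give the arrivals the intensity $da\,\nu'(ds)$ and the short residuals the intensity $\nu'(y,t]\,dy$. Patience times are unchanged.

When a finite Poisson intensity $\mu$ is multiplied by $g$, the likelihood ratio has second moment $\exp\int(g-1)^2d\mu$. For the arrivals, this integral is
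$$
t\int\frac{4s^2}{t^2\sigma^2}\,\nu_t(ds)=4 .
$$
For the residuals it is at most $4$, by the Cauchy–Schwarz inequality for each $y$. A further application of Cauchy–Schwarz gives
$$
P(\mathcal E)\ge e^{-8}P'(\mathcal E)^2 .
$$

*Step 3: a second-moment estimate under $P'$.* Let $\lambda'\ge\lambda$ be the mass of $\nu'$, and let $m_1,m_2$ be the first two moments of $\nu'/\lambda'$. Then
$$
r':=\lambda'm_1=r+2\sigma\le2(1+r),\qquad \lambda'm_2\le t(\sigma^2+2\sigma)\le3tx^2/\varepsilon .
$$
The number of short residuals has the law of $\mathrm{Po}(r')$. Since $j\le r'$ is an integer, this number is at least $j$ with probability at least $\frac12$. Given this, the chosen residuals are i.i.d. with the equilibrium law of $\nu'/\lambda'$.

Let each server draw its later service times from its own i.i.d. sequence. Idling only delays completions. So the number of completions by time $t$ is at most $N_1+\dots+N_j$, where the $N_i$ are independent equilibrium renewal counts over $[0,t]$, independent of the arrival times.

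We have $E'[N_i]=t/m_1$. If $U$ is the renewal function, counting the renewal at $0$, then [18, Theorem 7.2.4] and Lorden's inequality give
$$
\operatorname{Var}'(N_i)=\frac2{m_1}\int_0^t\Big(U(s)-\frac s{m_1}-\frac12\Big)ds\le\frac{2tm_2}{m_1^3}.
$$

Let $\Xi$ be the number of arrivals in $(0,t-w]$ minus $\sum_iN_i$, and put $d=tx/m_1=\lambda'tx/r'$. The choice of $w$ gives $\lambda'w\le d/4$. Since $j\le r'-x$,
$$
E'[\Xi]=\frac{(r'-j)t}{m_1}-\lambda'w\ge\frac{3d}4,\qquad \operatorname{Var}'(\Xi)\le\frac{3\lambda'tm_2}{m_1^2}\le\frac{9d^2}\varepsilon .
$$
Cantelli's inequality gives $P'(\Xi>d/4)\ge\varepsilon/37$.

Suppose $\Xi>d/4\ge\lambda w$ and fewer than $\lambda w$ jobs have abandoned by time $t$. Then more than $n$ jobs that arrived by $t-w$ are present at time $t$, so one of them is waiting. Hence $P'(\mathcal E)\ge\varepsilon/74$. ∎

### 4.3. Proof of lower bound part of Theorem 1.

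Take $x=\sigma(t)+\varepsilon$ in Lemma 7. Since $u(t)\le2t$, the resulting $w$ is at least $\varepsilon u(t)/16$. Thus
$$
P\Big(V>\frac{\varepsilon u(t)}{16}\Big)+P\Big(A_t\ge\frac{\lambda\varepsilon u(t)}{16}\Big)\ge e^{-8}\Big(\frac\varepsilon{74}\Big)^2p_{-\varepsilon}(t). \tag{4.2}
$$
For $\theta=0$ this is the lower tail bound of Theorem 1. Integrating it gives the lower moment bound. ∎

## 5. Abandonments and proof of Theorem 2.

Since $P_{\rm ab}=E[1-e^{-\theta V}]$, we have
$$
\tfrac12E[\theta V\wedge1]\le P_{\rm ab}\le E[\theta V\wedge1],\qquad E[A_t]=\lambda tP_{\rm ab}. \tag{5.1}
$$
Put $\lambda_w=\lambda e^{-\theta w}$. A subscript $w$ on $r,\ell,\sigma,u,\rho$ means that $\lambda_w$ replaces $\lambda$. In this section, constants depend only on $\varepsilon$.

### 5.1. A stochastic comparison and the upper bound.

Let $W^{(w)}$ be the M/G/n waiting time at arrival rate $\lambda_w$, with $W^{(w)}=\infty$ if $\rho_w\ge n$.

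**Lemma 8.** *Under Assumption 1, $V$ is stochastically at most $w+W^{(w)}$, for every $w\ge0$.*

*Proof.* Run a second system without abandonments, in which job $i$ has size $S_i'=S_i^\circ\wedge(\tau_i-w)^+$. Jobs of size zero have no effect. The others arrive at rate $\lambda_w$, and their sizes have the law of $S$.

Start both systems empty at the same time. We claim that their sorted vectors always satisfy $f\le f'+w$. If this holds before arrival $i$, then $T_i\le T_i'+w$. Since $a_i\le T_i'$, the entry (4.1) is at most
$$
(T_i'+w)\vee\big((T_i'+w+S_i^\circ)\wedge(T_i'+\tau_i)\big)=w+T_i'+S_i' .
$$
This proves the claim. Now let the starting time tend to $-\infty$. ∎

Take $K=K(\varepsilon,\frac16)$ from Proposition 2, and put $H(w)=P(W^{(w)}>Kw)$. By (F2), $W^{(3w)}$ is stochastically at most $W^{(w)}$. Hence
$$
H(3w)\le\tfrac16H(w)+\tfrac6\varepsilon\,q^\theta_\varepsilon(w).
$$
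Integrating over $(0,1/\theta)$ gives $\int_0^{1/\theta}H\le(36/\varepsilon)\int_0^{1/\theta}q_\varepsilon^\theta$. By Lemma 8, $P(V>(K+1)w)\le H(w)$. With (5.1), this yields $P_{\rm ab}\le(K+1)\,\theta\int_0^{1/\theta}H$, which proves the upper bound.

### 5.2. The lower bound.

Write $q=q^\theta_{-\varepsilon}$, $t_w=u_w^{-1}(w)$, $t_0=1/\theta$ and $t_1=4/(\varepsilon\theta)$. For $w\le1/\theta$ we have $\lambda/e\le\lambda_w\le\lambda$, and hence $u/e\le u_w\le eu$. We split $(0,1/\theta)$ into two sets and show that the integral of $q$ over each is at most $CP_{\rm ab}/\theta$.

*Levels with $t_w\le t_1$.* Apply (4.2) at $t=t_w$ to the queue with abandonments and arrival rate $\lambda_w$. That queue is obtained from ours by deleting jobs. By Markov's inequality and (5.1),
$$
q(w)\le C\Big(P(V>\varepsilon w/16)+\frac{t_w}{w}P_{\rm ab}\Big).
$$
The first term integrates to at most $CP_{\rm ab}/\theta$, by (5.1).

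For the second term, put $w_*=eu(t_1)$. Lemma 1 gives $w\le w_*$ and $t_w\le t_1(w/w_*)^{2/3}$. The integral of $t_w/w$ over this set is therefore at most $3t_1/2$, as required.

*Levels with $t_w>t_1$.* Evaluate $r_w,\ell_w,\sigma_w$ at $t_w$, and put $g=\rho-\rho_w\ge\theta w\rho_w$. From $w=u_w(t_w)$, $t_w>t_1$ and $\theta w\le1$, we get
$$
\sigma_w\le\frac\varepsilon4\,\theta w\,(1+r_w)\le\frac{\varepsilon+g}4 .
$$

Write $\mathrm{Po}(\ell(t_0))=L+L'$, where $L$ and $L'$ are independent Poisson variables with means $\ell_w$ and $b=\ell(t_0)-\ell_w\ge0$. Consider the event
$$
\{L\ge n-(r_w+\sigma_w-\varepsilon)^+\}\cap\{L'\ge b-\varepsilon/4\}.
$$
By Lemma 6, its probability is at least $\varepsilon q(w)/24$. On it, either $L\ge n$, or
$$
L+L'\ge n-r(t_0)+g-\sigma_w+\frac{3\varepsilon}4\ge n-r(t_0)+\frac{g+\varepsilon}2 .
$$

Apply Lemma 7 to the original queue at $t=t_0$, with $\varepsilon/2$ in place of $\varepsilon$ and $x=2\sigma(t_0)+(g+\varepsilon)/2$. Since $x\ge\varepsilon\theta w(1+\rho)/6$, the level in that lemma is at least $\varepsilon w/48$. Thus
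$$
q(w)\le C\Big(P(V>\varepsilon w/48)+P(A_{t_0}\ge\lambda\varepsilon w/48)\Big).
$$
The window $t_0$ does not depend on $w$. So the integral over $w\le1/\theta$ is at most $C\big(E[V\wedge\theta^{-1}]+E[A_{t_0}]/\lambda\big)$, which by (5.1) is at most $CP_{\rm ab}/\theta$. This completes the proof of Theorem 2. ∎

## 6. Conclusion.

We have shown that the curves $t\mapsto E[S\wedge t]$ and $t\mapsto E[(S\wedge t)^2]$ determine congestion in the M/G/n queue through one explicit integral, up to universal constants and a fraction of a server. Under the hazard-rate ordering, the same integrand with a thinned arrival rate determines the abandonment probability.

Several questions remain. Our constants are very large, so the results identify orders of magnitude and are not numerical approximations. In particular, they do not give exact tail exponents such as that of [16]. Removing $\varepsilon$ would require a finer formula at scales where the short jobs nearly fill an integer number of servers. We also do not know whether Corollary 2 holds with constant one and no extra server, or what replaces Theorem 2 without Assumption 1.

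## 7. Appendix.

### 7.1. Proof of Lemma 1.

Write
$$
u(t)=\frac{1}{1/t+r(t)/t}+\sqrt t\cdot\frac{\sqrt{\lambda E[(S\wedge t)^2]}}{r(t)}\cdot\frac{r(t)}{1+r(t)} .
$$
The first term is strictly increasing, because $r(t)/t$ is non-increasing. The middle factor of the second term has logarithmic derivative
$$
P(S>t)\Big(\frac{t}{E[(S\wedge t)^2]}-\frac1{E[S\wedge t]}\Big)\ge0
$$
almost everywhere, so the second term is non-decreasing.

Continuity is clear, and $\sigma\le\sqrt r$ gives $t/(1+\rho)\le u(t)\le2t$. Finally, $S\wedge t'\le(t'/t)(S\wedge t)$ gives $\sigma^2(t')\le(t'/t)\sigma^2(t)$, while $r(t')\ge r(t)$. This proves the last claim. ∎

### 7.2. Proof of Lemma 6.

Let $L=\mathrm{Po}(b)$, $j=\lceil y-x_0\rceil$, $p=P(L\ge j)$ and $J(i)=\sum_{i'\ge i}P(L\ge i')$. For an integer $k\ge0$ and $x=x_0+k$,
$$
E[(L-y+x)^+]\le J(j-k).
$$
If $p=0$, take $k=0$. Otherwise put $M=J(j)/p\ge1$ and $k=\lfloor M\rfloor-1$.

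Tail sums preserve log-concavity, so $J$ is log-concave on the integers. Also $J(j+1)=(1-1/M)J(j)$. If $k\ge1$, it follows that
$$
J(j-k)\le\Big(1+\frac1{M-1}\Big)^kJ(j)\le eMp .
$$
The bound $J(j-k)\le eMp$ is trivial if $k=0$. Since $M\le k+2\le2x/(x_0\wedge1)$ and $2e<6$, the first claim follows.

For the second claim, take $y=b$ and use $E[(L-b+x)^+]\ge x$. ∎

### 7.3. Proof of Corollary 2.

Mark the quantities for $\tilde S$ with a tilde. The convex order gives $\tilde\rho=\rho$ and $\tilde\ell\ge\ell$ pointwise. Fix $t$ and put $d=\tilde\ell-\ell=r-\tilde r\ge0$. The identity
$$
\sigma^2(t)+2\ell(t)=\frac2t\int_0^t\ell(s)\,ds
$$
shows that $\sigma\le\tilde\sigma+\sqrt{2d}$.

Write $\mathrm{Po}(\tilde\ell)=L+L'$, with independent Poisson summands of means $\ell$ and $d$. The probability that $L'\ge d+2\sqrt{2d}-\frac14$ is at least a universal positive constant. Indeed, it equals one for small $d$, is bounded below on compact sets, and has a positive limit as $d\to\infty$.

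Put $x=\tilde\sigma+\sqrt{2d}+\frac14\ge\sigma+\frac14$. If the preceding event occurs and $L\ge n+\frac12-r-\sigma$, then $L+L'\ge n-\tilde r-2\tilde\sigma+x$. Lemma 7 with $\theta=0$ and $\varepsilon=\frac14$ therefore gives
$$
P\big(\tilde W_n>u(t)/64\big)\ge c\,P\big(\mathrm{Po}(\ell)\ge n+\tfrac12-r-\sigma\big).
$$
Integrating against $d(u^\alpha)$ gives $M_\alpha(n+1,\frac12)\le C\,E[\tilde W_n^\alpha]$. Now apply the upper bound of Theorem 1 with $n+1$ servers. ∎

### 7.4. Proof of Proposition 1.

Use Lemma 2 with $Z_v\le\#\{i:a_i\le0<a_i+S_i\}$, and apply the Mecke formula to all these jobs. This gives
$$
\Delta\,G(v)\le\int\nu(ds)\int_0^sD_s(a,v)\,da .
$$
Integrate over $v>0$, and use Lemma 3 with $z=-2\gamma(s)$. Lorden's inequality gives $\gamma(s)\le(s+y)/\rho$. Hence $\Delta E[W]\le6\int s\gamma(s)\,\nu(ds)\le12y$.

The lower bound is the classical comparison with one fast server; see [12]. The mean work in the system is $\rho E[W]+\rho y/2$. It is at least the mean work $\rho y/(2\Delta)$ of a single server of speed $n$ fed by the same jobs. ∎
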